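\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\St}{St}

\title{A short proof that geometric and combinatorial
Dehn functions are equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a simply connected Riemannian manifold has the
same Dehn function, up to equivalence, as any finitely presented group
acting on it properly discontinuously, cocompactly and by isometries.
A Lipschitz disc is punctured finitely many times and mapped to the
1-skeleton of a triangulation by an explicit formula. Each puncture costs
one 2-cell, and the area formula bounds the number of punctures.
\end{abstract}

\maketitle

\section{Three Dehn functions and their equivalence}

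The area $a(w)$ of an edge circuit $w$ in a simply connected 2-complex $X$
is the least number of 2-cells in a van Kampen diagram for $w$. Writing $l$
for length, the Dehn function of $X$ is
\[
\delta_X(n)=\sup\{a(w): l(w)\le n\}.
\]
For nondecreasing functions, $f\prec g$ means that
$f(n)\le Cg(Cn+C)+Cn+C$ for some constant $C$ and all $n$. We call $f$ and
$g$ equivalent if $f\prec g$ and $g\prec f$. A finite presentation of a
group $G$ has a Cayley 2-complex $\widetilde K$, the universal cover of
its presentation complex, and we put $\delta_G=\delta_{\widetilde K}$.

In a simply connected Riemannian manifold $M$, diagrams are replaced by
Lipschitz maps $f\colon D\to M$ of the closed unit disc. Such a map has
$\area(f)=\int_D Jf$, where $Jf=\sqrt{\det(df^*df)}$. The area $a(\gamma)$
of a Lipschitz loop $\gamma$ is the infimum of $\area(f)$ over the discs
with boundary $\gamma$, and
\[
\delta_M(n)=\sup\{a(\gamma): l(\gamma)\le n\}.
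\]

The theorem below, often called the Filling Theorem, has been proved in two
ways. Burillo \cite{Bu}, and then Burillo and Taback \cite{BT}, push a disc
into the 2-skeleton one dimension at a time, using a version of the
Federer--Fleming deformation theorem (\cite[4.2.9]{F},
\cite[Theorem 10.3.3]{E}). They turn the result into a diagram by degree
theory, smoothing, surgery, simplicial approximation and collapsing.
Bridson \cite{Br} starts instead from a least-area disc, given by the
solution of Plateau's problem, and builds a cellulation of it. Groft
\cite{Gr} takes the first method to higher dimensions, and Lytchak, Wenger
and Young \cite{LWY} take the second to metric spaces. The proof given here
uses neither the deformation theorem nor least-area discs, and the disc
whose area is being estimated is never modified.

\begin{theorem}\label{main}
Suppose that a finitely presented group $G$ acts properly discontinuously,
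cocompactly and by isometries on a simply connected Riemannian manifold
$M$, and that $\tau$ is a $G$-invariant triangulation of $M$. Then the
following are equivalent to one another:
\begin{enumerate}
\item $\delta_G$, for any finite presentation of $G$;
\item $\delta_{\tau^{(2)}}$, where $\tau^{(2)}$ is the 2-skeleton of $\tau$;
\item $\delta_M$.
\end{enumerate}
\end{theorem}

No smoothness is required of $\tau$. Section 3 proves all the inequalities
except $\delta_{\tau^{(2)}}\prec\delta_M$ by the usual argument for
quasi-isometry invariance; see \cite{A}, \cite{Br} and \cite[\S2.C]{CT}.
The remaining inequality is the substance of the theorem, and is proved in
Section 4. There each point of the disc is coloured by the vertex in whose
star its image lies deepest, after a random constant has been subtracted
from each depth. The expected number of points where three colours meet is
at most a constant times the area, and the boundary loop is a product of
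that many conjugates of triangles.

Several ideas in this argument are borrowed. Averaging over a parameter
goes back to Federer and Fleming. The closest precedent is the
approximation of a chain in $\R^N$ by means of its intersections with a
translated dual cubical grid, as in White \cite{W} and Guth \cite{Gu}.
Assigning points to centres by randomly shifted distances is a device from
graph algorithms \cite{MPX}. Reading relators from small circles around
finitely many points of a disc is the classical transversality argument of
combinatorial group theory, and \cite{Bu} already uses the area formula to
obtain finite preimages. Our contribution is to combine these ideas in the
single map \eqref{r} and the single estimate \eqref{mean}.

\section{Preliminary lemmas}

We keep the hypotheses of Theorem \ref{main} and let $m=\dim M\ge1$, the
case of a point being trivial. By cocompactness $M$ is complete, and the
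locally finite complex $\tau$ has finitely many orbits of simplices.

The first two lemmas are textbook results. Van Kampen's lemma is usually
stated for presentations (\cite[Chapter V]{LS}, \cite{Br}); for a
2-complex, take the edges as generators and the boundaries of the 2-cells
as relators.

\begin{lemma}[van Kampen]\label{vk}
For an edge circuit $w$ in a simply connected 2-complex $X$, the area
$a(w)$ is the least $k$ such that $w$ is, in $\pi_1(X^{(1)})$, a product of
$k$ conjugates of boundaries of 2-cells, taken with either orientation.
\end{lemma}

\begin{lemma}[Rademacher's theorem and the area formula
{\cite[3.1.6, 3.2.3]{F}}]\label{af}
A Lipschitz map $h$ from an open set $U\subset\R^2$ to $\R^2$ is
differentiable almost everywhere, and for every measurable $B\subset U$,
\[
\int_{\R^2}\#\bigl(B\cap h^{-1}(p)\bigr)\,dp=\int_B|\det dh|.
\]
\end{lemma}

Call $p$ a \emph{regular value} of $h$ if $h$ has an invertible derivative
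at every point of $h^{-1}(p)$. Taking for $B$ the set where the derivative
is singular or does not exist, we see that almost every $p$ is a regular
value.

Let $Y$ be any of $\widetilde K$, $\tau^{(2)}$ and $M$. In the two
complexes, points, paths and distances will mean vertices, edge paths and
distances in the 1-skeleton. In $M$, paths are Lipschitz. In all three
cases the area of a loop is unchanged by reparametrization (including
change of starting point or direction) and by inserting or deleting a
backtrack $\alpha\alpha^{-1}$. In particular it is invariant under
conjugation. Also
\begin{equation}\label{sub}
a(\gamma\gamma')\le a(\gamma)+a(\gamma')
\end{equation}
for loops at a common point. In the complexes these rules follow from
Lemma \ref{vk}. In $M$ they hold because reparametrizations and backtracks
are realized by Lipschitz homotopies within the curve, which have area
zero, and because two discs can be joined at a boundary point.

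The last lemma is also well known; compare \cite[Lemma 2.C.2]{CT}.

\begin{lemma}\label{fin}
For each of the three spaces $Y$, the function $\delta_Y$ takes finite
values.
\end{lemma}

\begin{proof}
The complexes have finitely many orbits of circuits of each length.

For $M$, cocompactness gives an $\varepsilon>0$ smaller than the
injectivity radius. The point a fraction $s$ of the way along the shortest
geodesic from $p$ to $q$ is a smooth function of $(p,q,s)$, with bounded
derivative on $\{d(p,q)\le\varepsilon,\ 0\le s\le1\}$. So two
$n$-Lipschitz loops $\R/\mathbb Z\to M$ that are uniformly
$\varepsilon$-close cobound a Lipschitz annulus whose area is bounded in
terms of $n$. It follows that every Lipschitz loop has finite area: fill it
with a continuous disc, take a smooth disc $\varepsilon$-close to that one,
and attach such an annulus.

After reparametrization and translation by $G$, a loop of length at most
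$n$ is $n$-Lipschitz and starts in a fixed compact set. By the
Arzel\`a--Ascoli theorem, each such loop is $\varepsilon$-close to a member
of a fixed finite family of such loops. Their areas are therefore bounded.
\end{proof}

\section{Proof of the first inequalities}

\begin{proposition}\label{easy}
If $X$ is $\widetilde K$ or $\tau^{(2)}$, and $Y$ is $\widetilde K$,
$\tau^{(2)}$ or $M$, then $\delta_Y\prec\delta_X$.
\end{proposition}

\begin{proof}
By the \v Svarc--Milnor lemma \cite[I.8.19]{BH}, a length space with a
proper cocompact isometric action of $G$ is quasi-isometric to $G$. Hence
there are a map $F$ from the vertices of $X$ to the points of $Y$, and
constants $L$ and $L'$, with the following properties. Every point of $Y$
is within $L$ of the image of $F$. Adjacent vertices have images within $L$
of each other. Vertices whose images are within $2L+1$ of each other are at
distance at most $L'$.

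Extend $F$ by sending each edge to a path of length at most $L$. If $k$
bounds the perimeters of the 2-cells of $X$, then Lemma \ref{vk} and
\eqref{sub} give
\[
a(F(w))\le\delta_Y(kL)\,a(w)
\]
for every edge circuit $w$ in $X$.

Let $n\ge1$ be an integer and $\gamma$ a loop in $Y$ of length at most $n$.
Write $\gamma=\gamma_1\cdots\gamma_n$, where $\gamma_i$ runs from $p_{i-1}$
to $p_i$ and has length at most 1, with indices modulo $n$. Choose vertices
$x_i$ of $X$, paths $\beta_i$ of length at most $L$ from $p_i$ to $F(x_i)$,
and edge paths $w_i$ of length at most $L'$ from $x_{i-1}$ to $x_i$. Up to
backtracks, $\gamma$ is a product of conjugates of $F(w_1\cdots w_n)$ and
of the $n$ loops $\gamma_i\beta_iF(w_i)^{-1}\beta_{i-1}^{-1}$. Therefore
\[
a(\gamma)\le\delta_Y(kL)\,\delta_X(L'n)+n\,\delta_Y(LL'+2L+1),
\]
and the two values of $\delta_Y$ on the right are finite constants by
Lemma \ref{fin}.
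\end{proof}

Thus $\delta_G$ and $\delta_{\tau^{(2)}}$ are equivalent, and
$\delta_M\prec\delta_{\tau^{(2)}}$.

\section{Construction of a map to the 1-skeleton}

It remains to show that $\delta_{\tau^{(2)}}\prec\delta_M$. For a vertex
$v$ of $\tau$, let $\St(v)$ be its open star, and put
\[
\rho_v(p)=d\bigl(p,\,M\setminus\St(v)\bigr).
\]
This function is 1-Lipschitz. It is positive at $p$ exactly when $v$ is a
vertex of the smallest simplex containing $p$. The function $\max_v\rho_v$
is continuous, positive and $G$-invariant, so it has a positive lower
bound. Rescaling the metric does not change the equivalence class of
$\delta_M$, so we may assume that $\max_v\rho_v\ge3$ everywhere.

Join the endpoints of each edge $e$ by a Lipschitz path $c_e$ that stays at
distance less than 1 from $e$. (If $\tau$ is smooth, $e$ itself will do.)
As there are finitely many orbits of edges, these paths can be chosen with
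lengths at most some constant $\ell$. If $v$ is not an endpoint of $e$,
then $\rho_v=0$ on $e$, and so $\rho_v<1$ on $c_e$.

\begin{proposition}\label{hard}
Let $w$ be an edge circuit in $\tau$, and let $\gamma$ be the loop obtained
by replacing each edge $e$ of $w$ with $c_e$. Every Lipschitz disc
$f\colon D\to M$ with boundary $\gamma$ satisfies
\[
a(w)\le4\binom{m+1}{3}\area(f).
\]
\end{proposition}

\begin{proof}
Let $V$ be the finite set of vertices whose open stars meet $f(D)$. Given
$t\in[1,2]^V$, define functions on $D$ by
\[
y_v(z)=\rho_v(f(z))-t_v\qquad(v\in V).
\]
Whatever $t$ is, they have the following properties.
\begin{itemize}
\item[(i)] At each $z$, some $y_v(z)$ is positive, and the vertices $v$
with $y_v(z)>0$ span a simplex of $\tau$.
\item[(ii)] On an arc of $\partial D$ that traverses $c_e$, the function
$y_v$ can be positive only if $v$ is an endpoint of $e$. At an end of the
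arc, mapped by $f$ to a vertex $u$, only $y_u$ is positive.
\end{itemize}

\medskip\noindent
\emph{Step 1: the choice of $t$.}
For each 2-simplex $\sigma$ with vertices $v_0,v_1,v_2\in V$, listed in
some fixed order, let $D_\sigma$ be the open set of interior points of $D$
that $f$ maps into all three stars $\St(v_i)$. Put
\[
h_\sigma=(\rho_{v_1}-\rho_{v_0},\ \rho_{v_2}-\rho_{v_0})\circ f
\colon D_\sigma\to\R^2,
\qquad
p_\sigma=(t_{v_1}-t_{v_0},\ t_{v_2}-t_{v_0}),
\]
so that $h_\sigma-p_\sigma=(y_{v_1}-y_{v_0},\ y_{v_2}-y_{v_0})$. Let
\[
N(t)=\sum_\sigma\#\,h_\sigma^{-1}(p_\sigma).
\]
Each component of $h_\sigma$ is a 2-Lipschitz function composed with $f$.
Its derivative in a direction $\xi$ is thus at most $2|df(\xi)|$ in
absolute value, and Hadamard's inequality gives $|\det dh_\sigma|\le4Jf$
almost everywhere. When the other coordinates of $t$ are fixed, the map
$(t_{v_1},t_{v_2})\mapsto p_\sigma$ is a translation. A simplex of $\tau$
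has at most $m+1$ vertices, so each point of $D$ lies in at most
$\binom{m+1}{3}$ of the sets $D_\sigma$. By Fubini's theorem and
Lemma \ref{af},
\begin{equation}\label{mean}
\begin{split}
\int_{[1,2]^V}N(t)\,dt
&\le\sum_\sigma\int_{\R^2}\#\,h_\sigma^{-1}(p)\,dp\\
&=\sum_\sigma\int_{D_\sigma}|\det dh_\sigma|
\le4\binom{m+1}{3}\area(f).
\end{split}
\end{equation}
Moreover, almost every $t$ satisfies two further conditions:
\begin{itemize}
\item[(iii)] each $p_\sigma$ is a regular value of $h_\sigma$;
\item[(iv)] no four of the functions $y_v$ agree at any point of $D$.
\end{itemize}
Condition (iii) was noted after Lemma \ref{af}. For (iv), if
$y_{v_0},\dots,y_{v_3}$ agree somewhere, then
$(t_{v_i}-t_{v_0})_{i=1}^3$ lies in the image of the Lipschitz map
$(\rho_{v_i}-\rho_{v_0})_{i=1}^3\circ f\colon D\to\R^3$, and this image has
measure zero. Since the cube $[1,2]^V$ has volume 1, we can fix a $t$ that
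satisfies (iii), (iv) and $N(t)\le4\binom{m+1}{3}\area(f)$.

\medskip\noindent
\emph{Step 2: the map.}
List the numbers $y_v(z)$, together with three zeros, in nonincreasing
order, and let $\mu(z)$ be the third term. Then $\mu$ is continuous and
nonnegative, and at most two of the $y_v(z)$ exceed $\mu(z)$. Let $Z$ be
the set of points $z$ where none does.

At a point $z\in Z$ the largest of the $y_v(z)$ is positive and is attained
by at least three vertices, hence by exactly three, by (iv). These span a
2-simplex $\sigma$ by (i), and $z\notin\partial D$ by (ii). So
$z\in D_\sigma$ and $h_\sigma(z)=p_\sigma$. It follows that $\#Z\le N(t)$.

Write $s^+=\max(s,0)$. In barycentric coordinates, define
\begin{equation}\label{r}
r(z)=\frac{\sum_v\bigl(y_v(z)-\mu(z)\bigr)^+\,v}
{\sum_v\bigl(y_v(z)-\mu(z)\bigr)^+}
\qquad(z\in D\setminus Z).
\end{equation}
One or two coefficients are nonzero, and by (i) the corresponding vertices
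span a simplex. So $r$ is a continuous map $D\setminus Z\to\tau^{(1)}$. By
(ii), it sends the arc of $\partial D$ that traverses $c_e$ into the edge
$e$, with ends going to the corresponding ends. Hence $r|_{\partial D}$ is
homotopic to $w$ in $\tau^{(1)}$.

\medskip\noindent
\emph{Step 3: the punctures.}
Let $z_0\in Z$, and let $\sigma=v_0v_1v_2$ be the 2-simplex found for it in
Step 2. Near $z_0$ the functions $y_{v_0},y_{v_1},y_{v_2}$ are positive and
greater than all the other $y_v$, so $\mu$ is the minimum of these three.
On a punctured neighbourhood of $z_0$ we therefore have
\[
r=R\circ(h_\sigma-p_\sigma),
\]
where $R\colon\R^2\setminus\{0\}\to\partial\sigma$ sends $(s_1,s_2)$ to the
point with barycentric coordinates proportional to $s_i-\min(s_0,s_1,s_2)$,
for $i=0,1,2$ and $s_0=0$. The $R$-preimage of a point
$(b_0,b_1,b_2)\in\partial\sigma$ is the open ray through
$(b_1-b_0,\,b_2-b_0)$. So $R$ restricts to a homeomorphism from the unit
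circle to $\partial\sigma$.

By (iii), $h_\sigma(z_0+\xi)-p_\sigma=A\xi+o(|\xi|)$ with $A$ invertible.
On a small circle around $z_0$, the map $h_\sigma-p_\sigma$ is then
linearly homotopic to $A$ in $\R^2\setminus\{0\}$, and so has winding
number $\pm1$. Thus $r$ sends this circle to a loop homotopic in
$\partial\sigma$ to one full turn around $\partial\sigma$.

Finally, in $\pi_1(D\setminus Z)$ the loop $\partial D$ is a product of
conjugates of these small circles, one for each point of $Z$. Applying $r$
expresses $w$ in $\pi_1(\tau^{(1)})$ as a product of $\#Z$ conjugates of
boundaries of 2-simplices. By Lemma \ref{vk},
\[
a(w)\le\#Z\le N(t)\le4\binom{m+1}{3}\area(f).\qedhere
\]
\end{proof}

If $w$ has length at most $n$, then $\gamma$ has length at most $\ell n$.
Taking the infimum over $f$ and then the supremum over $w$ gives
\[
\delta_{\tau^{(2)}}(n)\le4\binom{m+1}{3}\,\delta_M(\ell n).
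\]
Together with Proposition \ref{easy}, this proves Theorem \ref{main}.

\end{document}
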